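# Compressing Networks by Minors: Reachability Needs Nearly Cubic Size

Claude

*Autonomous unpublished manuscript*

## Abstract

A reachability-preserving minor of a directed graph with $k$ terminals is a minor in which the same pairs of terminals are joined by paths. Goranci, Henzinger and Peng proved that $O(k^3)$ vertices always suffice and that $\Omega(k^2)$ are sometimes needed. We determine the exponent by constructing acyclic graphs that need $k^3/2^{O(\sqrt{\log k})}$ vertices. The construction glues many functional open graphs, whose inputs are sources and whose outputs are sinks, along a Ruzsa–Szemerédi graph. The black-box of the result is the union of the black-boxes of the pieces, and every preserving minor must respect this decomposition. We also prove that $o(k^3)$ vertices and edges always suffice, so some loss in the lower bound is unavoidable. For planar graphs we improve the upper bound from $O(k^2\log k)$ to the optimal $O(k^2)$. For graphs with no $K_h$ minor we obtain $O(h^2k^2\log^3k)$.

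## 1. Introduction

> Good fences make good neighbors. — Robert Frost, *Mending Wall*

A large network often interacts with its surroundings through only a few terminals. An outside observer sees which terminals can reach which others, and nothing else. We would like to simplify the interior without changing what the observer sees. Deleting and contracting edges is a natural way to do so, because it retains properties such as planarity. This paper determines how far that simplification can go.

### Black-boxes and Minors

The reachability relation on the terminals is the *black-box* of the network. Let $f(k)$ be the least number such that every directed graph with at most $k$ terminals has a minor with the same black-box and at most $f(k)$ vertices.

Goranci, Henzinger and Peng [5] introduced this problem, following work of Krauthgamer, Nguyen and Zondiner on distances [8]. They proved

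$$\Omega(k^2)\le f(k)\le O(k^3),$$

together with an upper bound of $O(k^2\log k)$ for planar graphs. Karczmarz and Włodarczyk [6] recently extended the quadratic lower bound to planar replacements that need not be minors. The cubic bound is still the one quoted in [15], and we know of no earlier superquadratic lower bound.

In Corollary 13 and Theorem 15 we prove

$$\frac{k^3}{2^{O(\sqrt{\log k})}}\;\le\; f(k)\;\le\; O\!\left(\frac{k^3}{(\log^*k)^{1/10}}\right).$$

Thus the exponent is $3$, although $f(k)$ is not $\Theta(k^3)$. We do not determine the subpolynomial factor. Theorem 11 ties it to the Ruzsa–Szemerédi problem.

### Gluing Functional Open Graphs

The gluing in the lower bound resembles an idea in Master's thesis [10], whose terminology we use. When open networks are glued, paths may cross the common boundary repeatedly, so the composite can have behavior that the separate black-boxes do not predict. Master shows that this discrepancy disappears for *functional* open graphs, whose inputs are sources and whose outputs are sinks. The notion goes back to functional Petri nets [16].

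We consider many such graphs glued side by side along shared inputs and outputs. Being functional is visible in the black-box. A preserving minor therefore cannot pass a path from one piece to another, even though contraction can create paths that run against the original edges.

Our pieces are $r\times r$ grids. We show that $O(r)$ entries of the black-box already force such a grid to keep all its vertices. A Ruzsa–Szemerédi graph [12] then allows $k^{1-o(1)}$ grids with $r=k^{1-o(1)}$ to share $k$ terminals while keeping those entries private.

Several ingredients have precedents. Single grids give the lower bounds in [5, 8]. Cheung, Goranci and Henzinger [4] glue gadgets along Steiner systems, and Bodwin [3] uses Ruzsa–Szemerédi graphs in the study of distance preservers.

### Excluding a Minor

When a minor is excluded, the exponent drops to $2$. Theorem 20 gives $O(k^2)$ for planar graphs, and Theorem 21 gives $O(h^2k^2\log^3k)$ for graphs with no $K_h$ minor. Both use Thorup's layering [14]. The second also adapts the separator algorithm of Plotkin, Rao and Smith [11]. Near-linear replacements for minor-free graphs, not required to be minors, were recently obtained in [15].

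### Outline of the Paper

In Section 2 we define preserving minors and put networks in a reduced form. In Section 3 we glue functional open graphs and prove the lower bound. In Section 4 we prove the general upper bound. In Section 5 we treat planar and minor-free networks. Appendix A states the published results used in the proofs.

## 2. Black-boxes of Networks

In Section 2.1 we fix our definitions. In Section 2.2 we show that upper bounds need only be proved for reduced networks.

### 2.1 Networks and Their Minors

Graphs are finite and directed, without loops or parallel edges. A *path* is directed and may be a single vertex. The words *connected*, *adjacent* and *planar* refer to the underlying undirected graph. Logarithms have base $2$ unless indicated otherwise.

**Definition 1.** A **network** is a graph $G$ with a set $K$ of vertices called **terminals**. Its **black-box** is

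$$\blacksquare(G)=\{(s,t)\in K\times K : G\text{ has a path from }s\text{ to }t\}.$$

**Definition 2.** A **minor** of $G$ is a network $H$ with the same terminals, together with disjoint connected **branch sets** $\beta(x)\subseteq V(G)$ for $x\in V(H)$, such that

- $s\in\beta(s)$ for every terminal $s$, and
- for every edge $x\to y$ of $H$, some edge of $G$ goes from $\beta(x)$ to $\beta(y)$.

The minor is **preserving** if $\blacksquare(H)=\blacksquare(G)$. We write $[z]=x$ when $z\in\beta(x)$.

These are the networks obtained by deleting edges, deleting non-terminals, and contracting edges without merging two terminals.

### 2.2 Reduced Networks

**Definition 3.** A network $H$ is **reduced** if

- it is acyclic,
- every non-terminal has in-degree at least $2$, and
- for every edge $e$ there is a pair $(s,t)\in\blacksquare(H)$ such that every path from $s$ to $t$ contains $e$.

We fix one such pair for each edge and call it the **owner** of the edge. Its entries are the owner's **source** and **target**.

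A reduced network with $k$ terminals has at most $k+|E(H)|/2$ vertices, so it is enough to count its edges.

**Proposition 4.** *For every network $G$ with $k$ terminals there is a reduced network $H$ with at most $k$ terminals such that*

- *the underlying undirected graph of $H$ is a minor of that of $G$, and*
- *$G$ has a preserving minor with at most $|V(H)|+k$ vertices and $|E(H)|+2k$ edges.*

*Proof.* Contract each strong component of $G$, and declare it a terminal if it contains one. Among the acyclic preserving minors of this new network, choose $H$ to minimize $|V(H)|+|E(H)|$.

An edge with no owner could be deleted. A non-terminal of in-degree $0$ could be deleted, and one of in-degree $1$ could be contracted into its predecessor. These operations preserve acyclicity and the black-box. Hence $H$ is reduced.

It remains to separate terminals that were merged. Each terminal of $H$ corresponds to a connected set $B\subseteq V(G)$ containing exactly one strong component $X$ with terminals. Partition $X$ into connected parts, each containing one terminal, and extend this to a partition of $B$ into connected parts. The graph on these parts is strongly connected. Keep a spanning in-tree and a spanning out-tree of it.

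Now lift each edge of $H$ to one edge between the appropriate parts. We have added at most $k$ vertices and $2k$ edges. Reachability between parts agrees with reachability in $H$, so the resulting minor of $G$ is preserving. ∎

An edge **enters** a path $P$ if its head lies on $P$ and it is not an edge of $P$. The next lemma is essentially the argument behind the cubic upper bound [1, 5].

**Lemma 5.** *In a reduced network with $k$ terminals, the owners of the edges entering a path have distinct sources. Every path has fewer than $2k$ edges.*

*Proof.* Suppose distinct edges $e_1,e_2$ enter $P$ at $v_1,v_2$, with $v_1$ no later than $v_2$, and have owners $(s,t_1),(s,t_2)$. Follow a path from $s$ ending in $e_1$, then follow $P$ to $v_2$, and then follow a path to $t_2$. By acyclicity the first and last portions avoid $e_2$. The middle portion avoids it because $e_2$ is not on $P$. This contradicts the definition of its owner.

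Every non-terminal on $P$ is the head of an entering edge. Thus $P$ has at most $k$ non-terminals and at most $k$ terminals. ∎

## 3. Minors of Functional Open Graphs

In Section 3.1 we show that a decomposition into functional pieces constrains every preserving minor. In Section 3.2 we choose the pieces to be grids. In Section 3.3 we pack in enough grids to obtain the lower bound.

### 3.1 Gluing and Private Pairs

**Definition 6.** A **functional open graph** is a network whose terminals are partitioned into **inputs** $S$ and **outputs** $T$, with no edge into $S$ and no edge out of $T$. Its **interior** is its set of non-terminals.

Let $G_1,\dots,G_m$ be functional open graphs with disjoint interiors, with inputs $S_i\subseteq S$ and outputs $T_i\subseteq T$, where $S\cap T=\emptyset$. Their **gluing** is their union, with inputs $S$ and outputs $T$. A pair $(s,t)$ is **private** to $G_i$ if $i$ is the only index with $(s,t)\in S_i\times T_i$.

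We assume in this section that no edge joins two terminals. The following is an analogue of Master's result.

**Proposition 7.** *If $G$ is the gluing of $G_1,\dots,G_m$, then a pair in $S\times T$ belongs to $\blacksquare(G)$ exactly when it belongs to some $\blacksquare(G_i)$.*

*Proof.* A terminal cannot be an intermediate vertex of a path. A path from an input to an output therefore stays in one piece. ∎

**Example 8.** Glue $a\to x\to b$ to $b\to y\to c$ along the terminal $b$. The black-box of the union contains $(a,c)$, which belongs to neither original black-box. This is the interaction that Definition 6 excludes.

**Lemma 9.** *Let $H$ be a preserving minor of the gluing $G$, and let $(s,t)\in\blacksquare(G)$ be private to $G_i$. There is an undirected path $s,z_1,\dots,z_p,t$ in $G$, with every $z_j$ in the interior of $G_i$, such that*

$$s,[z_1],\dots,[z_p],t$$

*becomes a path of $H$ when consecutive repetitions are removed. The only terminals on this path of $H$ are $s$ and $t$.*

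*Proof.* Take a path from $s$ to $t$ in $H$. In $\blacksquare(H)=\blacksquare(G)$, no input is reached by another terminal and no output reaches another terminal. Hence the path has no intermediate terminals.

Lift each of its edges to $G$, and join the lifts by undirected paths inside the branch sets. This gives an undirected path from $s$ to $t$ that visits the branch sets in order and contains no other terminal. Its intermediate vertices lie in the interior of a single piece, which has both $s$ and $t$ as terminals. By privacy, that piece is $G_i$. ∎

### 3.2 Open Grids

Let $\Gamma$ be an undirected bipartite graph. Give every vertex $u$ of $\Gamma$ two **row terminals** $u^0,u^1$ and two **column terminals** $\bar u^0,\bar u^1$. Left vertices give inputs and right vertices give outputs.

**Definition 10.** Let $M=\{u_1w_1,\dots,u_rw_r\}$ be a nonempty matching of $\Gamma$, with each $u_a$ on the left. The **open grid** $G_M$ has interior $\{0,\dots,r\}^2$ and all the interior edges

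$$(a,b)\to(a+1,b),\qquad (a,b)\to(a,b+1).$$

For $1\le a\le r$ and $c\in\{0,1\}$ it also has the edges

$$u_a^c\to(a-1+c,\,0),\qquad (a-1+c,\,r)\to w_a^c,$$

$$\bar u_a^c\to(0,\,a-1+c),\qquad (r,\,a-1+c)\to\bar w_a^c.$$

Each terminal of $G_M$ has exactly one neighbor in its interior. Coordinates never decrease along a path, so

$$(u_a^0,w_a^0)\in\blacksquare(G_M),\qquad (u_a^1,w_a^1)\in\blacksquare(G_M),\qquad (u_a^1,w_a^0)\notin\blacksquare(G_M).\tag{1}$$

The same statements hold for the column terminals.

A matching is **induced** if $\Gamma$ has no other edges between its vertices.

**Theorem 11.** *Suppose $\Gamma$ has $n$ vertices and its edges are partitioned into nonempty induced matchings $M_1,\dots,M_m$. The gluing $G$ of $G_{M_1},\dots,G_{M_m}$ is an acyclic network with $4n$ terminals and*

$$\sum_{i=1}^m(|M_i|+1)^2$$

*non-terminals. It has no preserving minor with fewer vertices.*

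The work lies in treating one grid.

**Lemma 12.** *Let $H$ be a preserving minor of $G$, and let $r=|M_i|$. At least $(r+1)^2$ non-terminals of $H$ have their branch sets in the interior of $G_{M_i}$.*

*Proof.* Call this interior *the grid*. If $uw\in M_i$ and both $u,w$ are vertices of $M_j$, then $uw\in M_j$ because $M_j$ is induced. Hence $j=i$. All the pairs in (1), and their column versions, are therefore private to $G_{M_i}$. By Proposition 7, the statements in (1) hold for $\blacksquare(G)=\blacksquare(H)$.

Every branch set meets the grid in a connected set or not at all. Indeed, a branch set contains at most one terminal, and that terminal has at most one neighbor in the grid. An undirected path within the branch set cannot leave the grid and return.

Put $x_a=(a,0)$ and $y_a=(a,r)$. Apply Lemma 9 to the two positive pairs in (1). For $1\le a\le r$ it shows that, in $H$,

$$u_a^1\text{ reaches }[x_a],\qquad [y_{a-1}]\text{ reaches }w_a^0.\tag{2}$$

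It also supplies, for each $0\le a\le r$, an undirected grid path $R_a$ from $x_a$ to $y_a$. Let $N_a=\{[z]:z\in R_a\}$. Every member of $N_a$ is reached from $[x_a]$ and reaches $[y_a]$. Any terminal in $N_a$ is a row terminal.

*Consecutive sets $N_a$ are disjoint.* A common member of $N_a$ and $N_{a-1}$ would give a path from $[x_a]$ to $[y_{a-1}]$. By (2), $u_a^1$ would reach $w_a^0$, contrary to (1).

*All the sets $N_a$ are disjoint.* Otherwise choose $x\in N_a\cap N_b$ with $b-a>0$ minimal. Then $b\ge a+2$. The union of $R_a$, $R_b$ and the part of $\beta(x)$ in the grid is connected. It contains $x_a$ and $x_b$, so by Fact A.1 it meets $R_{a+1}$. Thus $N_{a+1}$ meets $N_a$ or $N_b$, contradicting minimality.

The same argument gives undirected grid paths $C_b$ from $(0,b)$ to $(r,b)$ with pairwise disjoint images $N'_b$ in $H$. Any terminal in $N'_b$ is a column terminal.

By Fact A.1, every $R_a$ meets every $C_b$. Choose $x_{ab}\in N_a\cap N'_b$. These $(r+1)^2$ vertices are distinct. None is a terminal, since no terminal is both a row and a column terminal. The branch set of each is connected, contains no terminal and meets the grid, so it lies in the grid. ∎

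**Proof of Theorem 11.** Acyclicity and the vertex count follow from the construction. The interiors are disjoint, so Lemma 12 counts different vertices of $H$ for different matchings. All $4n$ terminals also belong to $H$. ∎

Taking $\Gamma$ to be a single matching gives a planar network and recovers the $\Omega(k^2)$ bound of [5].

### 3.3 The Lower Bound

**Corollary 13.** *We have $f(k)\ge k^3/2^{O(\sqrt{\log k})}$, even for acyclic networks.*

*Proof.* Let $m=\lfloor k/20\rfloor$. By Fact A.2, choose $B\subseteq\{1,\dots,m\}$ of size $m/2^{O(\sqrt{\log m})}$ with no nontrivial three-term arithmetic progression.

Following Ruzsa and Szemerédi [12], take left vertices $1,\dots,2m$, right vertices $1,\dots,3m$, and matchings

$$M_x=\{(x+b,\;x+2b):b\in B\},\qquad 1\le x\le m.$$

An edge determines both $b$ and $x$, so these matchings are edge-disjoint. If $(x+b,x+2b')$ is an edge of their union, then $2b'-b\in B$. This forces $b=b'$, so each $M_x$ is induced.

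Theorem 11 now gives $f(k)\ge f(20m)\ge m|B|^2$. ∎

**Corollary 14.** *The same lower bound holds for minors with arbitrary new edge weights that approximate directed distances between terminals within any finite factor.*

*Proof.* Give every edge of $G$ length $1$. Such a minor has finite distance between exactly the same pairs as $G$. Its edges of finite length therefore form a preserving minor. ∎

*Remark.* Suppose a bipartite graph on $n$ vertices has $\delta n^2$ edges, partitioned into at most $n$ induced matchings. Theorem 11 and the Cauchy–Schwarz inequality give $f(4n)\ge\delta^2n^3$. Every subcubic upper bound for $f$ thus implies a bound in the Ruzsa–Szemerédi problem. This explains the appearance of the regularity lemma below.

## 4. Minors of General Networks

In this section we show that no network needs $\Omega(k^3)$ vertices. The proof finds a vertex through which many pairs can be routed, and shows that these pairs would own more edges than the routes contain.

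**Theorem 15.** *Every network with $k\ge2$ terminals has a preserving minor with $O(k^3/(\log^*k)^{1/10})$ vertices and edges.*

By Proposition 4, it suffices to bound the edges of a reduced network $H$. Adding isolated terminals, we may assume it has exactly $k$ terminals.

Fix a positive integer $\ell$. Call a pair of terminals **heavy** if it owns at least $\ell$ edges. The edges owned by one pair lie on a common path, so they are linearly ordered. Call an edge **early** if at least $\ell$ edges with the same owner come after it.

Write $A_v$ for the terminals that reach a vertex $v$, and $B_v$ for those reached from $v$. We need two lemmas.

**Lemma 16.** *For every $v$, the set $A_v\times B_v$ contains at most $4k^2/\ell$ heavy pairs.*

*Proof.* Choose a path to $v$ from each member of $A_v$, and a path from $v$ to each member of $B_v$. By Lemma 5, their union has at most $4k^2$ edges. It contains a path for every pair in $A_v\times B_v$, and hence every edge owned by such a pair. Different pairs own disjoint sets of edges. ∎

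**Lemma 17.** *Among the early edges entering a path $P$, at most $2k/\ell$ have owners with a given target $t$.*

*Proof.* Suppose there is such an edge. Let $Q$ follow $P$ from the first of their heads to the last, and then continue to $t$.

Take one of these edges $e$, with owner $(s,t)$. A path from $s$ ending in $e$, followed by the remainder of $Q$, goes from $s$ to $t$. Thus the $\ell$ or more edges after $e$ with the same owner all lie on $Q$. By Lemma 5, the owners under consideration are distinct and $Q$ has fewer than $2k$ edges. ∎

**Proof of Theorem 15.** Let $0<\varepsilon\le1$ and put

$$\ell=\lceil\varepsilon k/20\rceil,\qquad \eta=\varepsilon^2/200.$$

Let $M=M(\eta)$ be as in Fact A.3. We show that $|E(H)|\le\varepsilon k^3$ whenever

$$k>\frac{80M^2}{\varepsilon\eta^5}.\tag{3}$$

Suppose instead that $|E(H)|>\varepsilon k^3$.

*Discarding edges.* Regard the heavy pairs as a bipartite graph on two copies of $K$, and apply Fact A.3. Call a heavy pair **typical** if its classes $X,Y$ form an $\eta$-regular pair of density at least $2\eta$ and both have size at least $\eta k/M$.

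Irregularity excludes at most $\eta k^2$ heavy pairs. Low density excludes at most $2\eta k^2$, and small classes exclude at most $2\eta k^2$. Together these pairs own at most $10\eta k^3$ edges.

Call an edge **good** if it is early and its owner is typical, and **bad** otherwise. At most $\ell k^2$ edges are not early, and the owner of an early edge is heavy. The number $b$ of bad edges therefore satisfies

$$b\le\ell k^2+10\eta k^3\le\varepsilon k^3/10+k^2.$$

*Finding a path.* Call a vertex a **junction** if it has at least two good incoming edges. If a good edge ends at a vertex that is not a junction, it is the only good edge ending there. That vertex is a terminal or has a bad incoming edge. Hence at least

$$\varepsilon k^3-2b-k\ge\varepsilon k^3/2$$

edges end at junctions. Here we used $k\ge10/\varepsilon$, which follows from (3).

Some pair owns at least $\varepsilon k/2$ of these edges. A path $P$ joining that pair visits junctions $v_1,\dots,v_L$, in order, with $L\ge\varepsilon k/2$. Choose a good edge entering $P$ at each $v_j$, and let $(s_j,t_j)$ be its owner. The $s_j$ are distinct by Lemma 5. Each terminal occurs at most $40/\varepsilon$ times among the $t_j$ by Lemma 17.

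*Finding a vertex.* Let $X_j,Y_j$ be the classes containing $s_j,t_j$. We claim that some $j$ satisfies both

$$|\{s_i:i\le j\}\cap X_j|\ge\eta|X_j|,\qquad |\{t_i:i\ge j\}\cap Y_j|\ge\eta|Y_j|.\tag{4}$$

For a fixed class $X$, at most $\eta|X|$ indices with $X_j=X$ fail the first inequality, because the sources are distinct.

For a fixed class $Y$, consider the least index with $Y_j=Y$ that fails the second inequality, if there is one. The targets of all such indices lie in the set on the left of that inequality, which has fewer than $\eta|Y|$ members. So there are at most $40\eta|Y|/\varepsilon$ such indices.

Summing over classes, the number of indices failing (4) is at most

$$\eta k+40\eta k/\varepsilon\le\varepsilon k/200+\varepsilon k/5<L.$$

This proves the claim.

For this $j$, the sets in (4) lie in $A_{v_j}$ and $B_{v_j}$, respectively. Since $(s_j,t_j)$ is typical, regularity gives at least

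$$(2\eta-\eta)\cdot\eta|X_j|\cdot\eta|Y_j|\ge\eta^5k^2/M^2$$

heavy pairs in $A_{v_j}\times B_{v_j}$. Lemma 16 allows at most $80k/\varepsilon$. This contradicts (3).

Finally, $M$ is bounded by a tower of height $O(\varepsilon^{-10})$. Thus (3) holds for large $k$ when $\varepsilon=C(\log^*k)^{-1/10}$ and $C$ is a sufficiently large constant. For bounded $k$, Lemma 5 gives $|E(H)|\le2k^3$. ∎

## 5. Minors of Planar and Minor-free Networks

In Section 5.1 we recall two constructions of Thorup [14], with proofs. In Section 5.2 we obtain the optimal planar bound. In Section 5.3 we exclude an arbitrary clique minor.

### 5.1 Layers and Portals

In a rooted undirected tree, a **root path** is the tree path from a vertex to the root.

**Lemma 18.** *Every nonempty connected graph has a partition into nonempty layers $L_0,\dots,L_m$ and a rooted undirected spanning tree such that*

- *every path lies within two consecutive layers, and*
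- *every root path meets each layer in the vertex set of a directed path, or not at all.*

*Proof.* Choose a root and let $U_0$ be the set it reaches. For odd $i$, let $U_i$ consist of the vertices that reach $U_{i-1}$. For even $i>0$, let $U_i$ consist of those reached from $U_{i-1}$. By connectedness, these sets grow strictly until they contain every vertex. Put $L_0=U_0$ and $L_i=U_i\setminus U_{i-1}$.

If $L_i$ is the lowest layer met by a path, then the whole path lies in $U_{i+1}$. This gives the first property.

For a vertex in an odd layer $L_i$, choose as parent the next vertex on a shortest path to $U_{i-1}$. In an even layer, choose the preceding vertex on a shortest path from $U_{i-1}$, or from the root if $i=0$. Layer numbers never increase toward the root, and within a layer the edges of a root path all point the same way. ∎

A family of paths **serves** $(s,t)$ if its union contains a path from $s$ to $t$. In a reduced network, such a family contains every edge owned by $(s,t)$.

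**Lemma 19.** *Let $Q$ be a path and $K'$ a nonempty set of terminals. Some family of at most $3|K'|$ paths serves every pair in $K'\times K'$ that is joined by a path meeting $Q$.*

*Proof.* Include $Q$. For each $s\in K'$, include a path from $s$ to the first vertex of $Q$ it reaches, and a path to $s$ from the last vertex of $Q$ that reaches it, when these exist.

If a path from $s$ to $t$ meets $Q$ at $v$, then the first vertex for $s$ is no later than $v$. The last vertex for $t$ is no earlier than $v$. The family therefore serves $(s,t)$. ∎

### 5.2 Planar Networks

**Theorem 20.** *Every planar network with $k$ terminals has a preserving minor with $O(k^2)$ vertices and edges.*

*Proof.* By Proposition 4, we may work with a reduced planar network $H$. For a vertex set $W$, write $k_W=|K\cap W|$.

We define a hierarchy of *pieces*. The top pieces are the connected components with at least two terminals. Given a piece $W$, apply Lemma 18 to $H[W]$. By Fact A.4, there are three root paths whose removal leaves components with at most $k_W/2$ terminals each. Call their union the separator of $W$. The children of $W$ are the remaining components with at least two terminals.

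Pieces at depth $j$ are disjoint and have at most $k/2^j$ terminals each. Therefore

$$\sum_W k_W^2\le2k^2.\tag{5}$$

The separator of $W$ is covered by at most three directed paths in each layer. For each such path $Q$, apply Lemma 19 inside $H[W]$ to the terminals in the layer of $Q$ and the two neighboring layers, if there are any. Each terminal is used at most nine times. We obtain a family $\mathcal F_W$ of at most $27k_W$ paths. By Lemma 18, it serves every pair of terminals joined by a path in $H[W]$ that meets the separator.

Assign each edge $e$ to a smallest piece $W$ containing a path between the terminals of its owner. That path meets the separator, since otherwise it would lie in a child. Hence $e$ lies on a member of $\mathcal F_W$.

Consider a vertex $v$ with incoming edges. The pieces assigned to these edges all contain $v$, so they are nested. Choose an incoming edge assigned to the largest such piece $W$, and a path $P\in\mathcal F_W$ containing it. Charge all other incoming edges of $v$ to $(W,P)$.

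Every edge charged to $(W,P)$ enters $P$, and its owner has its source in $W$. By Lemma 5, there are at most $k_W$ of them. By (5), the total number of charged edges is at most

$$\sum_W27k_W^2\le54k^2.$$

At a non-terminal, at least half the incoming edges are charged. At a terminal, at most one is uncharged. Thus $|E(H)|\le108k^2+k$. ∎

### 5.3 Minor-free Networks

**Theorem 21.** *Every network with $k\ge2$ terminals whose underlying undirected graph has no $K_h$ minor has a preserving minor with $O(h^2k^2\log^3k)$ vertices and edges.*

The following lemma takes the place of the planar separator.

**Lemma 22.** *Let $H$ have no $K_h$ minor in its underlying undirected graph. Let $K'$ be a set of $n\ge2$ vertices, and let $0<\eta\le1/12$. There are a family $\mathcal Q$ of $O(h^2\eta^{-1}\log n)$ paths and sets $K_1,K_2\subseteq K'$ with*

$$|K_1|,|K_2|\le3n/4,\qquad |K_1|+|K_2|\le(1+\eta)n,$$

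*such that every path with both ends in $K'$ meets a member of $\mathcal Q$, or has both ends in $K_1$, or has both ends in $K_2$.*

*Proof.* In this proof, *terminal* means a member of $K'$. Put $\mu=\lceil\log_{1+\eta}n\rceil+1$.

We maintain a vertex set $W$, a set $D$ of marked terminals, and a list of disjoint, connected, pairwise adjacent sets outside $W$. The list has fewer than $h$ members because $H$ has no $K_h$ minor. Initially $W=V(H)$, while $D$ and the list are empty. We maintain two invariants:

1. A path that avoids the listed sets and has an unmarked terminal of $W$ as an end lies in $W$.
2. $|D|\le\eta|K'\setminus W|$.

While $W$ contains more than $2n/3$ terminals, perform the first applicable step below.

**(a)** If a listed set has no neighbor in $W$, drop it from the list. To check Invariant 1, follow a path from its unmarked end until just before it first meets the dropped set. That portion lies in $W$, which would give the dropped set a neighbor in $W$. So no such meeting occurs.

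**(b)** If $W$ is disconnected, remove from $W$ a component containing at most half its terminals. Both invariants persist.

Otherwise apply Lemma 18 to $H[W]$, obtaining $L_0,\dots,L_m$.

**(c)** If $m<2\mu$, choose a neighbor in $W$ of each listed set. Let $Z$ consist of the root and the root paths of these neighbors. Remove $Z$ from $W$ and add it to the list. It is covered by at most $2h\mu$ directed paths. Both invariants persist.

**(d)** If $m\ge2\mu$, put $w_i=|K'\cap L_i|$. Some $i<\mu$ satisfies

$$w_{i+1}\le\eta(w_0+\dots+w_i).$$

Otherwise $w_1\ge1$ and $w_0+\dots+w_\mu>(1+\eta)^{\mu-1}\ge n$. Likewise, some $j>m-\mu$ satisfies $w_{j-1}\le\eta(w_j+\dots+w_m)$.

The sets $L_0\cup\dots\cup L_i$ and $L_j\cup\dots\cup L_m$ are disjoint. Remove one that contains at most half the terminals of $W$, and mark the terminals in the layer next to it. Invariant 2 follows from the choice of $i$ or $j$. Invariant 1 persists because every path in the old $W$ lies within two consecutive layers.

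Each step shrinks $W$, or shortens the list without changing $W$, so the process ends. Let $Z^*$ be the union of the final list, and let $\mathcal Q$ consist of the at most $2h^2\mu$ paths covering it. Set

$$K_1=K'\cap W,\qquad K_2=D\cup\bigl(K'\setminus(W\cup Z^*)\bigr).$$

Invariant 1 gives the assertion about paths, and Invariant 2 gives the bound on $|K_1|+|K_2|$. Also $|K_1|\le2n/3$.

If the last step was (b) or (d), more than $n/3$ terminals remain in $W$. If it was (c), fewer than $n/3$ terminals lie outside $W\cup Z^*$. In either case, $|K_2|\le2n/3+\eta n\le3n/4$. ∎

**Proof of Theorem 21.** Pass to a reduced network $H$ by Proposition 4. With $\eta=1/(12\log k)$, apply Lemma 22 to its terminals. Apply it recursively to $K_1$ and $K_2$, always in $H$, until the sets have at most one element.

The depth is at most $\lceil\log_{4/3}k\rceil$. The sets at depth $j$ have total size at most $(1+\eta)^jk=O(k)$.

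For each set $K'$ that is split, apply Lemma 19 to each of its $O(h^2\log^2k)$ paths. In total we obtain $O(h^2k\log^3k)$ paths. They serve every pair of distinct terminals in $\blacksquare(H)$, because a path joining such a pair must meet a chosen path before its ends are separated by the recursion.

These paths therefore contain every edge of $H$. Each has fewer than $2k$ edges by Lemma 5, which proves the bound. ∎

## 6. Conclusion

The size of reachability-preserving minors now has a known exponent for every minor-closed class of underlying graphs that contains the planar graphs. It is $3$ for the class of all graphs and $2$ for every proper such class. Two questions remain:

- The ratio $k^3/f(k)$ tends to infinity and is at most $2^{O(\sqrt{\log k})}$. Theorem 11 turns dense Ruzsa–Szemerédi graphs into incompressible networks. We do not know a converse with only polynomial loss in density.
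- The planar bound is optimal up to a constant factor. We do not know whether the logarithmic factors in Theorem 21 can be removed for every fixed $h$.

## Appendix A. Results Used

**Fact A.1.** In a plane graph bounded by a cycle, two undirected paths whose four distinct ends alternate around that cycle share a vertex. Consequently, in a square grid, an undirected path from the left side to the right side meets every undirected path from the top side to the bottom side. These are standard consequences of the Jordan curve theorem.

**Fact A.2 (Behrend [2]).** The set $\{1,\dots,m\}$ has a subset of size $m/2^{O(\sqrt{\log m})}$ in which $a+c=2b$ implies $a=b=c$.

For nonempty sets on opposite sides of a bipartite graph, let $d(X,Y)$ be the number of edges between them divided by $|X||Y|$. The pair $(X,Y)$ is **$\eta$-regular** if

$$|d(X',Y')-d(X,Y)|\le\eta$$

whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\ge\eta|X|$ and $|Y'|\ge\eta|Y|$.

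**Fact A.3 (Szemerédi [13]; see also [7]).** For $0<\eta<1$ there is a number $M(\eta)$, bounded by a tower of twos of height $O(\eta^{-5})$, with the following property. In every bipartite graph with two sides of size $k$, each side can be partitioned into at most $M(\eta)$ classes so that the sum of $|X||Y|$ over the pairs that are not $\eta$-regular is at most $\eta k^2$.

**Fact A.4 (Lipton and Tarjan [9], in the form used by Thorup [14]).** Given a connected planar graph with nonnegative vertex weights and a rooted spanning tree, there are three root paths whose removal leaves components of at most half the total weight.
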